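\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\BM}{d_{\mathrm{BM}}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title{\bf Random rounding and the Banach--Mazur distance\\
from Gaussian polytopes to the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_m$ be the symmetric convex hull of $m=n^3$ independent standard Gaussian vectors in $\R^n$.
A short proof is given of the $5/8$ lower bound of Hmadi and of Friedland for its distance to the cross-polytope, in the form
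$$ \Pp\left\{\BM(G_m,B_1^n)\gr c n^{5/8}(\ln n)^{-1/8}\right\}\gr1-\frac2n. $$
The coefficients of a basis inscribed in $G_m$ are rounded at random to a lattice, which leaves the determinant unchanged on average.
A $\chi^2$ estimate for lattice coefficients and a variance computation then give the result.
With one additional extremal choice, the same lemmas recover Friedland's recent bound $cn^{2/3}(\ln n)^{-5/6}$.
\end{abstract}

\section{Introduction}

Gluskin~\cite{Gluskin} used random polytopes to show that two $n$ dimensional normed spaces can be at Banach--Mazur distance of order $n$.
Such polytopes also give the best known lower bounds when one of the spaces is required to be $\ell_1^n$, a problem which goes back to Gr\"unbaum and Pe\l czy\'nski.

The distance $\BM(K,K')$ between origin symmetric convex bodies in $\R^n$ is the least $\rho$ such that $TK'\subset K\subset\rho TK'$ for some invertible linear map $T$.
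Let $B_1^n$ be the unit ball of $\ell_1^n$ and let $R_\infty(n)=\sup_K\BM(K,B_1^n)$.
By duality this is also the largest possible distance to the cube.

The upper bound $R_\infty(n)\ls Cn^{5/6}$ of Giannopoulos~\cite{Giannopoulos} was recently improved to $Cn^{2/3}$ by Friedland, Naor and Youssef~\cite{FNY}.
In the other direction, Szarek's bound $c\sqrt n\ln n$~\cite{Szarek} was followed by the exponents $5/9$ of Tikhomirov~\cite{Tikhomirov} and $4/7$ of Friedland~\cite{F47}.
The exponent $5/8$ was found independently by Hmadi~\cite{Hmadi} and Friedland~\cite{F58}, and Friedland~\cite{F23} has since reached $2/3$.
All these lower exponents are up to logarithmic factors.

Let $m=n^3$, let $g_1,\ldots,g_m$ be independent standard Gaussian vectors in $\R^n$, and let $\Gamma$ be the matrix with these columns.
The polytope to be studied is $G_m=\conv\{\pm g_1,\ldots,\pm g_m\}$.
The purpose of this paper is to give a simpler proof of the following theorem.

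\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and $m=n^3$,
$$ \Pp\left\{\BM(G_m,B_1^n)\gr c n^{5/8}(\ln n)^{-1/8}\right\}\gr1-\frac2n. $$
In particular, $R_\infty(n)\gr c n^{5/8}(\ln n)^{-1/8}$.
\end{theorem}

This contains the main theorem of~\cite{Hmadi}, which is the same statement with the smaller factor $(\ln n)^{-5/8}$.

\medskip
\noindent\textbf{Relation to earlier proofs.}
The earlier proofs of the exponent $5/8$ split each coefficient vector into a sparse part and a part with small coordinates.
Both parts must then be controlled uniformly over a family of quotients.
Hmadi does this with mixed exterior products, and concludes by suppression, L\"owner normalization and a Gaussian measure estimate.
The simplest earlier proof appears to be the one in the revised version of~\cite{F58}, which already has the factor $(\ln n)^{-1/8}$, for $m$ proportional to $n$.
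It determines the extreme points of the set of small parts, compresses finite Gaussian clouds by a greedy selection, applies this to two clouds in every admissible quotient, and takes a trace on the resulting subspace.

In the proof below the coefficients are not split and no subspace is selected.
The rounding error has mean zero and enters only through its variance.
The uniform estimate for the small parts, with everything used to prove it, is thereby replaced by the bound $|g_j|\ls2\sqrt n$.

Several ingredients are borrowed.
The reduction to the sum of the lengths of a dual basis is Friedland's~\cite[Lemmas~2.1 and~2.2]{F58}, and the count of lattice vectors and the special role of the $r$ shortest dual vectors also appear in that paper.
The use of an $e^{-cr^2}$ tail to absorb the number of sparse coefficient matrices is common to~\cite{F58} and~\cite{Hmadi}; Proposition~\ref{prop:wedge} is a pared down form of~\cite[Lemma~3.1 and Proposition~3.2]{Hmadi}.
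The rounding is Maurey's empirical method~\cite{Pisier}, which serves in~\cite{F47,Hmadi} to cover a projected polytope.
The new step is to apply it inside a determinant.

\medskip
The argument runs as follows.
A distance of order $R$ produces a basis $x_i=\Gamma a_i$ with $\sum_i\|a_i\|_1\ls R$ in which each vector has distance one from the span of the others.
Deleting vectors from such a basis cannot increase the volume it spans.
Round the $a_i$ independently and without bias to $s^{-1}\Z^m$.
If $sR\ln n$ is small compared with $r^2$, there are so few possible outcomes that each behaves as if it had been chosen before $\Gamma$.
Deleting the $r$ rounded vectors with the smallest $\|a_i\|_1$ then multiplies the volume by at least $(cn/(R\sqrt r))^r$.
On the other hand, rounding preserves the determinant on average and costs at most a factor $e^{4nR/s}$ in the mean square volume of the remaining vectors.
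For a suitable choice of $r$ and $s$, these facts are incompatible when $R$ is a small multiple of $n^{5/8}(\ln n)^{-1/8}$.

\medskip
\noindent\textbf{Organization of the paper.}
The basis is constructed in Section~2, the Gaussian estimate is proved in Section~3, and the rounding is described in Section~4.
They are combined in Section~5 to prove Theorem~\ref{thm:main}.
Section~6, which is not needed for that theorem, derives the exponent $2/3$ from the same lemmas.

\section{Reduction and notation}

Throughout, $n$ is sufficiently large, $L=\ln n$, $[n]=\{1,\ldots,n\}$, $|\cdot|$ is the Euclidean norm and $e_1,e_2,\ldots$ are the coordinate vectors.
The exterior product $z_1\wedge\cdots\wedge z_p$ is linear in each factor.
Its Euclidean norm $\|z_1\wedge\cdots\wedge z_p\|$ is the volume spanned by the $z_i$, that is, the product of the distances of each $z_i$ from the span of its predecessors.
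For an index set $J$ write $z_J=\bigwedge_{i\in J}z_i$, with $z_\emptyset=1$.
Since $\E e^{\chi_d^2/4}=2^{d/2}$, Markov's inequality gives
\begin{equation}\label{eq:chi}
\Pp\{\chi_d^2>u\}\ls2^{d/2}e^{-u/4}.
\end{equation}

\begin{lemma}\label{lem:basic}
With probability at least $1-1/n$,
\begin{equation}\label{eq:basic}
\max_{j\ls m}|g_j|\ls2\sqrt n\qquad\hbox{and}\qquad
\frac1m\sum_{j=1}^m|\langle g_j,f\rangle|\gr\frac{|f|}8\quad\hbox{for all }f\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:chi}, the first inequality fails with probability at most $me^{-n/2}$.
For a fixed unit vector $f$ one has $\E e^{-4|\langle g_j,f\rangle|}\ls\frac14\sqrt{2/\pi}<\frac15$, so the average in~\eqref{eq:basic} is below $1/4$ with probability at most $(e/5)^m$.
Apply this to each point of a $1/(16\sqrt n)$-net of the unit sphere with at most $(33\sqrt n)^n$ points.
When the first inequality holds, the average is $2\sqrt n$-Lipschitz in $f$, so the bound $1/4$ on the net gives $1/8$ on the sphere.
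The total failure probability is at most $me^{-n/2}+(33\sqrt n)^n(e/5)^m\ls1/n$.
\end{proof}

\begin{lemma}\label{lem:basis}
Suppose that~\eqref{eq:basic} holds and $\BM(G_m,B_1^n)<R/8$.
Then there are $a_1,\ldots,a_n\in\R^m$ with
\begin{equation}\label{eq:mass}
\sum_{i=1}^n\|a_i\|_1\ls R,\qquad \|a_i\|_1\ls\frac Ri\quad(i\in[n]),
\end{equation}
such that the vectors $x_i=\Gamma a_i$ satisfy $\Delta:=|\det(x_1,\ldots,x_n)|>0$ and
\begin{equation}\label{eq:volume}
\|x_J\wedge g_K\|^2\ls(4n)^{|K|}\Delta^2\qquad\hbox{for all }J\subset[n],\ K\subset[m].
\end{equation}
\end{lemma}

\begin{proof}
Choose $T$ with $TB_1^n\subset G_m\subset(R/8)TB_1^n$ and let $f_1,\ldots,f_n$ be the rows of $T^{-1}$.
After permuting the columns of $T$, assume $|f_1|\gr\cdots\gr|f_n|$.
The second inclusion says that $\sum_i|\langle g_j,f_i\rangle|\ls R/8$ for every $j$.
Averaging over $j$ gives $\sum_i|f_i|\ls R$, and hence $|f_i|\ls R/i$.
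Put $x_i=|f_i|\,Te_i$.
By the first inclusion $x_i=\Gamma a_i$ with $\|a_i\|_1\ls|f_i|$, which proves~\eqref{eq:mass}.

The vectors $x_{i'}$, $i'\ne i$, span $f_i^\perp$, and the distance of $x_i$ from this hyperplane is $\langle x_i,f_i\rangle/|f_i|=1$.
Thus $\|x_J\|$ does not decrease when an index is added to $J$, so $\|x_J\|\ls\Delta$.
Each further factor $g_j$ multiplies the volume by at most $|g_j|\ls2\sqrt n$.
\end{proof}

\section{The exterior product estimate for integer coefficients}

Only one more property of $\Gamma$ is required.
Theorem~\ref{thm:main} uses the case $\ell=r=n-p$.

\begin{proposition}\label{prop:wedge}
Let $p\gr0$ and $\ell\gr1$ be integers with $p+\ell\ls n$, and let $r\gr n-p$.
With probability at least $1-e^{-r\ell}$, all $b_1,\ldots,b_{p+\ell}\in\Z^m$ with $\sum_i\|b_i\|_1\ls r\ell/L$ satisfy
\begin{equation}\label{eq:wedge}
\|\Gamma b_1\wedge\cdots\wedge\Gamma b_{p+\ell}\|^2
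\ls(30r)^\ell\,\|\Gamma b_1\wedge\cdots\wedge\Gamma b_p\|^2\prod_{i=p+1}^{p+\ell}|b_i|^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix the $b_i$.
They may be assumed linearly independent, since otherwise the left side vanishes.
Let $w_1,\ldots,w_{p+\ell}$ be their Gram--Schmidt orthonormalization, so that the $\Gamma w_i$ are independent standard Gaussian vectors in $\R^n$.
Let $D_i$ be the distance of $\Gamma w_i$ from the span of its predecessors.
Given these predecessors, $D_i^2$ has the $\chi^2_{n-i+1}$ distribution.
Hence $\sum_{i>p}D_i^2$ is a $\chi^2$ variable with at most $r\ell$ degrees of freedom.
By~\eqref{eq:chi} it is at most $30r\ell$ outside an event of probability at most $e^{-6r\ell}$, and then $\prod_{i>p}D_i^2\ls(30r)^\ell$ by the arithmetic--geometric mean inequality.
This implies~\eqref{eq:wedge}, because the distance of $\Gamma b_i$ from the span of its predecessors is $|\langle b_i,w_i\rangle|D_i\ls|b_i|D_i$.

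Each matrix $[b_1\ \cdots\ b_{p+\ell}]$ in the statement is a sum of $\lfloor r\ell/L\rfloor$ terms, each of them zero or a signed matrix unit.
There are therefore at most $(2mn+1)^{r\ell/L}\ls e^{5r\ell}$ such matrices, and a union bound finishes the proof.
\end{proof}

Both sides of~\eqref{eq:wedge} are homogeneous of degree two in each $b_i$, so the inequality persists when the $b_i$ are rescaled.

\section{Rounding and the second moment estimate}

From now on $\E$ refers only to an auxiliary sampling, performed with $\Gamma$ held fixed.

\begin{lemma}\label{lem:round}
Let $s>0$, let $a_1,\ldots,a_n\in\R^m$ be nonzero and put $x_i=\Gamma a_i$.
There are independent random vectors $b_i\in s^{-1}\Z^m$, with $\|b_i\|_1\ls\|a_i\|_1+1/s$ for every outcome, such that the vectors $y_i=\Gamma b_i$ satisfy $\E y_i=x_i$ and, for every $J\subset[n]$,
\begin{equation}\label{eq:round}
\E\|y_J\|^2\ls\sum_{I\subset J}\Bigl(\prod_{i\in I}\frac{\|a_i\|_1}s\Bigr)
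\max_{|K|=|I|}\|x_{J\setminus I}\wedge g_K\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $a_i=(a_{ij})_{j\ls m}$ and $N_i=\lceil s\|a_i\|_1\rceil$.
Let $\xi_i$ take the value $\sgn(a_{ij})e_j$ with probability $s|a_{ij}|/N_i$ for each $j$, and the value $0$ otherwise.
Let $sb_i$ be the sum of $N_i$ independent copies of $\xi_i$, independently for different $i$.
Then $\|b_i\|_1\ls N_i/s$ and $\E b_i=a_i$.
Since variances add, every linear map $T$ from $\R^n$ to a Euclidean space satisfies
$$ \E|Ty_i|^2\ls|Tx_i|^2+\frac{N_i}{s^2}\,\E|T\Gamma\xi_i|^2
=|Tx_i|^2+\sum_{j=1}^m\frac{|a_{ij}|}s\,|Tg_j|^2. $$
The factors of $y_J$ are independent and $y_J$ is linear in each, so this inequality can be applied to one factor at a time.
It replaces $y_i$ either by $x_i$, with weight one, or by one of the $g_j$, with total weight $\|a_i\|_1/s$.
Group the resulting terms by the set $I$ of indices at which the second choice is made.
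Terms with a repeated $g_j$ vanish, and~\eqref{eq:round} follows.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
$$ R=\tfrac1{20}\,n^{5/8}L^{-1/8},\qquad r=\lceil n^{3/4}L^{1/4}\rceil,\qquad s=n^{7/8}L^{-3/8}. $$
For large $n$ these values satisfy
\begin{equation}\label{eq:parameters}
sR+n\ls\frac{r^2}L,\qquad \frac{4nR}s\ls\frac r5,\qquad 30r\Bigl(\frac{2R}n\Bigr)^2\ls\frac35.
\end{equation}
With probability at least $1-1/n-e^{-r^2}\gr1-2/n$, the matrix $\Gamma$ satisfies both~\eqref{eq:basic} and the conclusion of Proposition~\ref{prop:wedge} for $p=n-r$ and $\ell=r$.
Fix such a $\Gamma$ and suppose that $\BM(G_m,B_1^n)<R/8$.
Take $a_i,x_i,\Delta$ from Lemma~\ref{lem:basis} and $b_i,y_i$ from Lemma~\ref{lem:round}, and put $J=[n-r]$.

For every outcome, the integer vectors $sb_i$ have total $\ell_1$ norm at most $sR+n\ls r^2/L$, so~\eqref{eq:wedge} holds for $b_1,\ldots,b_n$.
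For $i>n-r$, \eqref{eq:mass} gives $|b_i|\ls R/(n-r)+1/s\ls2R/n$, because $r=o(n)$ and $n=o(sR)$.
Hence, by~\eqref{eq:parameters},
$$ \det(y_1,\ldots,y_n)^2\ls(3/5)^r\,\|y_J\|^2. $$
Inserting~\eqref{eq:volume} in~\eqref{eq:round} gives
$$ \E\|y_J\|^2\ls\Delta^2\prod_{i\in J}\Bigl(1+\frac{4n\|a_i\|_1}s\Bigr)\ls e^{4nR/s}\Delta^2\ls e^{r/5}\Delta^2. $$
Finally, $\E\det(y_1,\ldots,y_n)=\det(x_1,\ldots,x_n)$ by independence and multilinearity.
Therefore
$$ \Delta^2\ls\E\det(y_1,\ldots,y_n)^2\ls\bigl(\tfrac35e^{1/5}\bigr)^r\Delta^2<\Delta^2, $$
a contradiction.
This proves the probability estimate with $c=1/160$.
Any one realization in the event gives the bound for $R_\infty(n)$.
\end{proof}

\section{The exponent $2/3$}

The preceding proof is wasteful when it bounds every term of~\eqref{eq:round} by~\eqref{eq:volume}.
It is better to start from the mixed product $x_J\wedge g_K$ of largest weighted volume and to compare all the terms with it.
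This gives the following estimate.
It was proved for $m=2n$ by Friedland~\cite[Theorem~7.1]{F23}, using first and second variations of a penalized inverse trace and a uniform Gaussian perturbation theorem.
Selection by maximal volume goes back to Auerbach's lemma and also underlies the upper bound in~\cite{FNY}.

\begin{theorem}\label{thm:twothirds}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and $m=n^3$,
$$ \Pp\left\{\BM(G_m,B_1^n)\gr c n^{2/3}(\ln n)^{-5/6}\right\}\gr1-\frac2n. $$
\end{theorem}

\begin{proof}
Take
$$ R=\frac{n^{2/3}L^{-5/6}}{200},\qquad t=\frac1{200L},\qquad s=\frac{2eR}t,\qquad
\ell_0=n^{2/3}L^{-1/3},\qquad h=\lceil\ell_0L\rceil. $$
Fix $\Gamma$ satisfying~\eqref{eq:basic} and the conclusion of Proposition~\ref{prop:wedge}, with $r=\ell L$, for all pairs $(p,\ell)$ such that $\ell_0\ls\ell\ls n-p\ls\ell L$.
This excludes probability at most $1/n+n^2e^{-\ell_0^2}\ls2/n$.
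Suppose that $\BM(G_m,B_1^n)<R/8$ and take $a_i,x_i,\Delta,b_i,y_i$ from Lemmas~\ref{lem:basis} and~\ref{lem:round}.
Choose $J\subset[n]$ and $K\subset[m]$ to maximize
$$ e^{|J|-n}\,\frac{t^{|K|}}{|K|!}\,\|x_J\wedge g_K\|^2. $$
Call the maximum $W$ and put $k=n-|J|$ and $\ell=|K|$.

First the sizes $k$ and $\ell$ are estimated.
Expanding the last $h$ columns of $\det(x_1,\ldots,x_n)$ in terms of the $g_j$ and using~\eqref{eq:mass} gives a set $K_0$ of size $h$ with $\Delta\ls(2R/n)^h\|x_{[n-h]}\wedge g_{K_0}\|$.
Since $hR^2\ls tn^2/100$, this and~\eqref{eq:volume} yield
$$ e^h\Delta^2\ls\Bigl(\frac{tn^2}{4ehR^2}\Bigr)^h\Delta^2\ls W\ls e^{-k}(4nt)^\ell\Delta^2\ls e^{\ell L-k}\Delta^2. $$
Thus $h+k\ls\ell L$.
Also $\ell\ls k$, because $x_J\wedge g_K\ne0$.
It follows that $\ell_0\ls\ell\ls k\ls\ell L$.

Next, if $I\subset J$ and $|K'|=|I|=q$, maximality gives $\|x_{J\setminus I}\wedge g_{K'}\|^2\ls e^{k+q}\,q!\,t^{-q}W$.
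Moreover $\sum_{|I|=q}\prod_{i\in I}\|a_i\|_1\ls R^q/q!$.
Hence~\eqref{eq:round} gives
$$ \E\|y_J\|^2\ls e^kW\sum_{q\gr0}\Bigl(\frac{eR}{st}\Bigr)^q=2e^kW. $$

The integer vectors $sb_i$, $i\in J$, followed by $e_j$, $j\in K$, have total $\ell_1$ norm at most $sR+n=(e/100)\ell_0^2+n\ls\ell^2$.
So~\eqref{eq:wedge} applies to them with $p=n-k$ and $r=\ell L$.
Since $\E(y_J\wedge g_K)=x_J\wedge g_K$,
$$ e^k\,\ell!\,t^{-\ell}W=\|x_J\wedge g_K\|^2\ls\E\|y_J\wedge g_K\|^2
\ls(30\ell L)^\ell\,\E\|y_J\|^2\ls2(30\ell L)^\ell e^kW. $$
As $\ell!\gr(\ell/e)^\ell$, this gives $1\ls2(30e/200)^\ell<1$, a contradiction.
The theorem follows with $c=1/1600$.
\end{proof}

Outside Lemma~\ref{lem:basic}, the only property of $m$ that was used is $n\ls m\ls n^3$.
For fixed $\delta>0$ and $m=\lceil(1+\delta)n\rceil$, the second inequality in~\eqref{eq:basic} holds with probability at least $1-Ce^{-cn}$ if $1/8$ is replaced by a positive constant depending on $\delta$~\cite[Lemma~2.2]{F58}.
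Both proofs therefore apply also in the proportional setting of~\cite{F58,F23}, with $c$ depending on $\delta$.

{\footnotesize
\noindent\textbf{Keywords:} Banach--Mazur distance; Gaussian polytopes; Random rounding; Exterior products.

\noindent\textbf{2020 MSC:} Primary 52A23; Secondary 46B20, 60D05.
\par}

\end{document}
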